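\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,a4wide,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{On the Stability of the Hopf Map in the Faddeev-Hopf Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 58E30, 81T99}

\begin{abstract}
A short, self-contained proof is given of Ward's conjecture, first proved by Speight and Svensson, that the Hopf map $S^3\to S^2$ is a stable critical point of the Faddeev-Hopf energy exactly when the coupling constant is at least $1$. Variations are split into even and odd parts, and each part is controlled by Wirtinger's inequality on the Hopf circles. No representation theory is used, and no spectrum needs to be known. The spectrum of the Hessian in the strong coupling limit is then read off from the same formulae, and an earlier statement about its multiplicities is corrected.
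\end{abstract}

\maketitle

\section{Introduction}

Field theories with knotted solitons have few explicit solutions, and fewer still whose stability can be decided exactly. One of these occurs in the Faddeev-Hopf (or Faddeev-Skyrme) model \cite{fad} on the three-sphere. A field in this model is a map $\psi:S^3\to S^2$, and its energy is $E_1+\alpha E_2$, where
$$
E_1(\psi)=\frac12\int_{S^3}|\dd\psi|^2,\qquad
E_2(\psi)=\frac12\int_{S^3}|\psi^*\omega|^2,
$$
$\omega$ is the area form of $S^2$, and $\alpha\geq0$ is the coupling constant. As in \cite{ss1}, $S^3$ has radius $2$ and $S^2$ has radius $1$. The Hopf map is critical for every $\alpha$. Ward \cite{war} showed that it is unstable when, in this normalization, $\alpha<1$, and conjectured that it is stable for larger $\alpha$. Speight and Svensson \cite{ss1} proved stability for all $\alpha\geq1$, and found the spectrum of the Hessian of $E_2$.

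The aim of this paper is to reach these results by a shorter route. The proof in \cite{ss1} starts from a second variation formula for general K\"ahler targets and specializes it to Hermitian symmetric spaces. It then diagonalizes the result in each irreducible representation of $\mathbf{SU}(2)$, and ends by combining this with Urakawa's analysis \cite{ura} of the Hessian of $E_1$ in a matrix calculation. Independently, Isobe \cite{iso} proved local minimality for $\alpha>1$, using Rivi\`ere's relaxation to closed $2$-forms \cite{riv}. Global minimality is known for $E_2$ \cite{ss2}. For the full energy at large coupling it was proved by Guerra, Lamy and Zemas \cite{glz}, whose range was extended by Wang and Zhang \cite{wz} by means of a sharp curl-Sobolev inequality (see Remark \ref{rem:norm}).

Our argument rests on parity. Identify a variation with a function $u:S^3\to\C$, and let $H_1$, $H_2$ be the Hessians of $E_1$, $E_2$. We show that
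$$
\begin{array}{lll}
H_1(u)\geq0, & H_2(u)\geq0 & \text{if $u$ is even},\\[3pt]
H_1(u)\geq-\frac14\|u\|^2,\quad & H_2(u)\geq\frac14\|u\|^2\quad & \text{if $u$ is odd}.
\end{array}
$$
Stability for $\alpha\geq1$ follows by addition. The four bounds need only a completed square, Fourier series on a circle, and the fact that a linear map and its adjoint have the same norm.

Several ingredients have precedents. Our formula for $H_2$ is equivalent to the matrix form of the Hessian in \cite[Section 5]{ss1}, and the operator $B$ below appears there, up to a rotation, in the calculation of eigenvalues. We obtain the formula directly from a Taylor expansion. To do so we write maps in a moving frame, a device which goes back at least to the study of unit vector fields by Higuchi, Kay and Wood \cite{hkw}. The resulting expression for $\psi^*\omega$ is a case of an identity from monopole theory \cite{afg}. The Hessian of $E_1$ is written in a frame in \cite{lo}, and in terms of one complex function in \cite[Section 5.3]{gl}. The unstable directions are the classical ones for maps from spheres \cite{xin}. What we add is the parity argument, which makes it unnecessary to diagonalize either Hessian in order to prove Ward's conjecture.

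Section \ref{sec:var} computes the two Hessians. Section \ref{sec:hopf} proves the four bounds and deduces the theorems. It also shows that one assertion in \cite{ss1}, that every eigenspace of the Hessian of $E_2$ is infinite dimensional, holds for only one of the two families of eigenvalues.

\section{The First and Second Variations}\label{sec:var}

All maps and functions are smooth. Let $\eps_1,\eps_2,\eps_3=\eps_1\eps_2$ be the imaginary quaternion units, regarded as the standard basis of $\R^3$, and let $S^3$ be the group of unit quaternions. The left-invariant vector fields
$$
X_aF(q)=\frac{d}{ds}\Big|_{s=0}F(qe^{s\eps_a/2})\qquad(a=1,2,3)
$$
satisfy $[X_1,X_2]=X_3$ and are orthonormal for the round metric of radius $2$. They are Killing fields, so they are skew-adjoint and commute with the Laplacian $\Delta=-X_1^2-X_2^2-X_3^2$. The \emph{Hopf map} is
$$
\phi:S^3\to S^2\subset\R^3,\qquad\phi(q)=q\eps_3\bar q.
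$$
Every map $\psi:S^3\to S^2$ can be written uniquely as $\psi(q)=q\,v(q)\,\bar q$ with $v:S^3\to S^2$, and the Hopf map corresponds to the constant $v=\eps_3$.

\begin{lemma}\label{lem:frame}
For each cyclic permutation $(a,b,c)$ of $(1,2,3)$, put
$$
r_c=X_av_b-X_bv_a,\qquad w_c=v\cdot(X_av\times X_bv).
$$
Then $|\dd\psi|^2=2-2v\cdot r+|\dd v|^2$ and $|\psi^*\omega|^2=|v-r+w|^2$.
\end{lemma}

\begin{proof}
We have $X_a\psi=q(X_av+\eps_a\times v)\bar q$, and conjugation by $q$ is a rotation of $\R^3$. The first formula follows from $\sum_a|\eps_a\times v|^2=2$ and
$$
\sum_aX_av\cdot(\eps_a\times v)=-v\cdot\sum_a\eps_a\times X_av=-v\cdot r.
$$
For the second, note that $y\times(\eps_b\times v)=-y_bv$ whenever $y\perp v$. Hence
$$
\psi^*\omega(X_a,X_b)=v\cdot\big((X_av+\eps_a\times v)\times(X_bv+\eps_b\times v)\big)
=w_c-X_av_b+X_bv_a+v_c.\qedhere
$$
\end{proof}

A section of $\phi^{-1}TS^2$ has the form $q(f\eps_1+g\eps_2)\bar q$, and we identify it with the function $u=f+ig:S^3\to\C$. Such functions form a real vector space with inner product $\ip{u}{u'}=\mathrm{Re}\int u\overline{u'}$ and norm $\|\cdot\|$. Define
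$$
T=iX_3,\qquad Z=X_1+iX_2,\qquad Bu=X_1f+X_2g.
$$
The operator $T$ is symmetric. The operator $B$ takes complex functions to real ones, and its adjoint is $B^*h=-Zh$ for real $h$. Thus
\begin{equation}\label{eq:BB}
BB^*=-X_1^2-X_2^2=\Delta-T^2.
\end{equation}

The \emph{Hessian} of a functional at a critical point is the quadratic form which assigns to $u$ the second derivative of the functional along any variation with velocity $u$. The critical point is \emph{stable} if this form is non-negative.

\begin{proposition}\label{prop:hess}
The Hopf map is a critical point of $E_1$ and of $E_2$. The Hessians are
\begin{align}
H_1(u)&=\ip{(\Delta-2T)u}{u}=\|Zu\|^2+\|(T-\tfrac12)u\|^2-\tfrac14\|u\|^2,\label{eq:H1}\\
H_2(u)&=\ip{\LL u}{u},\qquad\text{where }\LL=\Delta-B^*B.\label{eq:H2}
\end{align}
\end{proposition}

\begin{proof}
Take the variation $\psi_t$ given by $v=(tf,tg,\sqrt{1-t^2|u|^2})$, and write
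$$
\gamma=X_1g-X_2f,\qquad p=gX_3f-fX_3g,\qquad j=X_1f\,X_2g-X_2f\,X_1g.
$$
Since $v_3=1+O(t^2)$, we have
$$
r=\big(-tX_3g+O(t^2),\ tX_3f+O(t^2),\ t\gamma\big),\qquad w=O(t^2).
$$
Modulo $O(t^3)$, moreover, $v\cdot r=t\gamma+t^2p$ and $v\cdot w=t^2j$. Lemma \ref{lem:frame} therefore gives
\begin{align*}
|\dd\psi_t|^2&=2-2t\gamma+t^2\big(|\dd u|^2-2p\big)+O(t^3),\\
|\psi_t^*\omega|^2&=1-2t\gamma+t^2\big(|X_3u|^2+\gamma^2-2p+2j\big)+O(t^3).
\end{align*}
As $\int\gamma=0$, the map $\phi$ is critical for both functionals, and $H_1(u)$, $H_2(u)$ are the integrals of the coefficients of $t^2$. Integration by parts, with $[X_1,X_2]=X_3$, gives
$$
2\int j=-2\int fX_3g=\int p=\ip{Tu}{u},
$$
and expanding the squares gives the pointwise identities
$$
|X_1u|^2+|X_2u|^2=|Zu|^2+2j=(Bu)^2+\gamma^2-2j.
$$
Hence
\begin{align*}
H_1(u)&=\|\dd u\|^2-2\ip{Tu}{u}=\|Zu\|^2+\|Tu\|^2-\ip{Tu}{u},\\
H_2(u)&=\|\dd u\|^2-\|Bu\|^2+\int(4j-2p)=\|\dd u\|^2-\|Bu\|^2.
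\end{align*}
Completing the square in the first line finishes the proof.
\end{proof}

\section{Stability of the Hopf Map}\label{sec:hopf}

We can now prove the following two results. They are Theorems 5.2 and 5.3 of \cite{ss1}, apart from the correction described in Remark \ref{rem:mult}.

\begin{theorem}\label{the:spec}
The Hopf map is a stable critical point of $E_2$. The eigenvalues of its Hessian operator $\LL$ are
$$
\tfrac14(n^2+2n)\quad\text{and}\quad\tfrac14(n-2k)^2\qquad(n=1,2,\dots,\ \ k=0,\dots,n).
$$
Each eigenvalue $\frac14(n-2k)^2$ has infinite multiplicity, and $\frac14(n^2+2n)$ has multiplicity $(n+1)^2$.
\end{theorem}

\begin{theorem}\label{the:ward}
As a critical point of $E_1+\alpha E_2$, the Hopf map is stable for $\alpha\geq1$ and unstable for $\alpha<1$.
\end{theorem}

Call $u$ \emph{even} if $u(-q)=u(q)$ and \emph{odd} if $u(-q)=-u(q)$. The fields $X_a$ preserve parity, so even functions are orthogonal to odd ones with respect to $\ip{\cdot}{\cdot}$, $H_1$ and $H_2$. Both stability assertions come from the next result.

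\begin{proposition}\label{prop:parity}
Let $u$ be even or odd, and put $\kappa=0$ or $\kappa=\frac14$ respectively. Then
$$
H_1(u)\geq-\kappa\|u\|^2\qquad\text{and}\qquad H_2(u)\geq\kappa\|u\|^2.
$$
\end{proposition}

\begin{proof}
The Hopf circles $s\mapsto qe^{s\eps_3/2}$ have length $4\pi$ and reach $-q$ at $s=2\pi$. Fourier expansion along them gives an orthogonal sum $u=\sum u_m$ with $Tu_m=mu_m$, where $m\in\Z$ if $u$ is even and $m\in\Z+\frac12$ if $u$ is odd. This yields the Wirtinger inequalities
\begin{equation}\label{eq:wirt}
\|(T-\tfrac12)u\|^2\geq(\tfrac14-\kappa)\|u\|^2,\qquad\|Tu\|^2\geq\kappa\|u\|^2.
\end{equation}
The first of them and \eqref{eq:H1} give the bound on $H_1$.

The operator $\LL$ commutes with $\Delta$ and preserves parity. Expanding $u$ in eigenfunctions of $\Delta$, we may therefore assume that $u\in V+iV$, where $V$ is the finite-dimensional space of real functions which have the given parity and satisfy $\Delta h=\lambda h$ for a fixed $\lambda$. The fields $X_a$ preserve $V$, so $B$ and $B^*$ restrict to mutually adjoint maps between $V+iV$ and $V$. For $h\in V$, \eqref{eq:BB} and \eqref{eq:wirt} give
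$$
\|B^*h\|^2=\lambda\|h\|^2-\|Th\|^2\leq(\lambda-\kappa)\|h\|^2.
$$
A linear map and its adjoint have the same norm, so $\|Bu\|^2\leq(\lambda-\kappa)\|u\|^2$. Thus
$$
H_2(u)=\lambda\|u\|^2-\|Bu\|^2\geq\kappa\|u\|^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:spec}]
Stability follows from Proposition \ref{prop:parity}. To list the eigenvalues we use the standard description of spherical harmonics \cite[Chapter IV]{sw}: the eigenspaces of $\Delta$ on real functions are the spaces $V_n$ of harmonic homogeneous polynomials of degree $n\geq0$ on $\R^4$, with eigenvalue $\lambda_n=\frac14(n^2+2n)$ and dimension $(n+1)^2$. On constants $\LL=0$, so let $n\geq1$.

Choose complex coordinates $z=(z_1,z_2)$ on $\R^4$ in which the flow of $X_3$ is $z\mapsto e^{is/2}z$. Then $T$ multiplies a monomial of degree $k$ in $z$ and $n-k$ in $\bar z$ by $\frac12(n-2k)$, and $z_1^k\bar z_2^{\,n-k}$ is harmonic. So the eigenvalues of the real operator $T^2$ on $V_n$ are exactly $\frac14(n-2k)^2$, $k=0,\dots,n$.

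These are less than $\lambda_n$, so $BB^*=\lambda_n-T^2$ is invertible on $V_n$. Hence $B^*B$, acting on $V_n+iV_n$, has the same non-zero eigenvalues as $BB^*$, and a kernel of dimension $2\dim V_n-\dim V_n$. On this space $\LL=\lambda_n-B^*B$ therefore has the eigenvalues $\frac14(n-2k)^2$, together with $\lambda_n$ repeated $(n+1)^2$ times.

The spaces $V_n+iV_n$ span a dense subspace of $L^2$, so there are no further eigenvalues. Each value $\frac14(n-2k)^2$ recurs when $(n,k)$ is replaced by $(n+2,k+1)$, and so has infinite multiplicity. Finally, $n^2+2n$ lies strictly between $n^2$ and $(n+1)^2$, so it is not a square, and $\lambda_n$ occurs only on $V_n+iV_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:ward}]
Let $u_-$ be the odd part of $u$. By Proposition \ref{prop:parity},
\begin{equation}\label{eq:main}
H_1(u)+\alpha H_2(u)\geq\frac{\alpha-1}{4}\,\|u_-\|^2,
\end{equation}
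which proves stability for $\alpha\geq1$.

Now let $h\neq0$ be a real linear function of $q$, and take $u=Zh$. From $X_aX_bh(q)=\frac14h(q\eps_a\eps_b)$ we get
$$
X_a^2h=-\tfrac14h,\qquad X_3X_1h=\tfrac12X_2h,\qquad X_3X_2h=-\tfrac12X_1h.
$$
Hence $\Delta u=\frac34u$, $Tu=\frac12u$ and $Bu=-\frac12h$. In particular $u\neq0$ and $B^*Bu=\frac12u$. By \eqref{eq:H1} and \eqref{eq:H2},
$$
H_1(u)+\alpha H_2(u)=\Big(\frac34-1\Big)\|u\|^2+\alpha\Big(\frac34-\frac12\Big)\|u\|^2=\frac{\alpha-1}{4}\,\|u\|^2.
$$
So \eqref{eq:main} is an equality on a four-dimensional space of odd functions, on which the Hessian is negative definite when $\alpha<1$.
\end{proof}

\begin{remark}\label{rem:mult}
Theorem 5.2 of \cite{ss1}, in the arXiv version, asserts that every eigenspace of $\LL$ has infinite dimension. By Theorem \ref{the:spec}, this is false for the eigenvalues $\frac14(n^2+2n)$; the eigenvalue $\frac34$, for example, has multiplicity $4$. The count $(n+1)^2$ agrees with the one made in the proof in \cite{ss1}, and the stability results there are unaffected.
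\end{remark}

\begin{remark}\label{rem:norm}
Normalizations vary in the literature. In \cite{glz} both spheres have radius $1$ and the energy is $\int(|\dd\psi|^2+\rho^{-2}|\psi^*\omega|^2)$, so that $\alpha=4/\rho^2$. The threshold is then $\rho=2$, as also stated in \cite{spe}; Ward's critical radius $\sqrt2$ refers to a different weighting of the two terms. Read with the conventions of \cite{glz}, the ranges $\rho\leq1$ and $\rho\leq\sqrt2$ for global minimality in \cite{glz} and \cite{wz} are $\alpha\geq4$ and $\alpha\geq2$. Our argument concerns only the second variation, and says nothing about global minimality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{afg} J.~Arafune, P.G.O.~Freund and C.J.~Goebel, \emph{Topology of Higgs fields}, J. Math. Phys. \textbf{16} (1975), 433--437.

\bibitem{fad} L.D.~Faddeev, \emph{Some comments on the many-dimensional solitons}, Lett. Math. Phys. \textbf{1} (1976), 289--293.

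\bibitem{glz} A.~Guerra, X.~Lamy and K.~Zemas, \emph{Global minimality of the Hopf map in the Faddeev-Skyrme model with large coupling constant}, Comm. Math. Phys. \textbf{407} (2026), 171; arXiv:2507.10686.

\bibitem{gl} D.~Gutwein and T.~Langlais, \emph{Deformations of harmonic maps with conical singularities}, arXiv:2609.20588.

\bibitem{hkw} A.~Higuchi, B.S.~Kay and C.M.~Wood, \emph{The energy of unit vector fields on the 3-sphere}, J. Geom. Phys. \textbf{37} (2001), 137--155; arXiv:math/0005293.

\bibitem{iso} T.~Isobe, \emph{On a minimizing property of the Hopf soliton in the Faddeev-Skyrme model}, Rev. Math. Phys. \textbf{20} (2008), 765--786.

\bibitem{lo} E.~Loubeau and C.~Oniciuc, \emph{On the biharmonic and harmonic indices of the Hopf map}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5239--5256; arXiv:math/0402295.

\bibitem{riv} T.~Rivi\`ere, \emph{Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$}, Comm. Anal. Geom. \textbf{6} (1998), 427--483.

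\bibitem{spe} J.M.~Speight, \emph{Supercurrent coupling in the Faddeev-Skyrme model}, arXiv:0812.1493.

\bibitem{ss1} J.M.~Speight and M.~Svensson, \emph{On the strong coupling limit of the Faddeev-Hopf model}, Comm. Math. Phys. \textbf{272} (2007), 751--773; arXiv:math/0605516.

\bibitem{ss2} J.M.~Speight and M.~Svensson, \emph{Some global minimizers of a symplectic Dirichlet energy}, Q. J. Math. \textbf{62} (2011), 737--745; arXiv:0804.4385.

\bibitem{sw} E.M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{ura} H.~Urakawa, \emph{Stability of harmonic maps and eigenvalues of the Laplacian}, Trans. Amer. Math. Soc. \textbf{301} (1987), 557--589.

\bibitem{wz} G.~Wang and M.~Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.

\bibitem{war} R.S.~Ward, \emph{Hopf solitons on $S^3$ and $\R^3$}, Nonlinearity \textbf{12} (1999), 241--246; arXiv:hep-th/9811176.

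\bibitem{xin} Y.L.~Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. \textbf{47} (1980), 609--613.

\end{thebibliography}

\end{document}
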